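\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{thm}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}

\begin{document}

\title[Simultaneous Macaulayfication]
{On simultaneous Macaulayfication\\ of flat families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Kawasaki and \v{C}esnavi\v{c}ius, a Noetherian scheme satisfying mild hypotheses has a Cohen-Macaulay birational model. When these theorems, or a desingularization, are applied to the total space of a family, the special fibers usually acquire new components.

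We show that all members of a flat quasi-projective equidimensional family can be Macaulayfied at once. After a birational modification of the base, there is a flat family of Cohen-Macaulay schemes which maps to the given family birationally on every fiber. The dimensions of the base and of the fibers, and the characteristic, are arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Following Faltings \cite{Fa}, one calls a proper birational morphism $Y\to X$ a \emph{Macaulayfication} of $X$ when $Y$ is Cohen-Macaulay. Faltings constructed one for quasi-projective schemes whose non-Cohen-Macaulay locus has dimension at most $1$. Kawasaki treated dimension $2$ in \cite{Ka1} and removed the restriction on that locus in \cite{Ka2}. \v{C}esnavi\v{c}ius \cite{Ce} extended the result to all quasi-excellent Noetherian schemes and kept the Cohen-Macaulay locus unchanged. Recently MacBrough \cite{MB}, generalizing work of Brodmann \cite{Br}, obtained normal Macaulayfications over infinite fields and over discrete valuation rings of mixed characteristic.

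These theorems concern one scheme at a time. In moduli theory and in arithmetic one meets families, and one wants to improve all their members together. Let $f\colon X\to S$ be a flat morphism of finite presentation. We call a projective morphism $\pi\colon Y\to X$ a \emph{simultaneous Macaulayfication} of $f$ if
\begin{enumerate}
\item $Y\to S$ is flat and finitely presented, with Cohen-Macaulay fibers;
\item $\pi$ is an isomorphism over an open set $U\subseteq X$ such that $U$ is dense in every fiber of $X\to S$ and $\pi^{-1}(U)$ is dense in every fiber of $Y\to S$.
\end{enumerate}
Then $Y_s\to X_s$ is a Macaulayfication for every $s\in S$, and the notion is stable under any base change.

Condition (2) is the essential one. Over a Dedekind base, a Macaulayfication of the total space gives (1), but it may insert new components in the special fibers. Desingularization and semistable reduction do the same, so the problem remains in characteristic $0$. For families of curves a simultaneous Macaulayfication is a finite morphism. Its existence after a modification of the base then reflects the properness of the moduli space of Cohen-Macaulay curves of H{\o}nsen \cite{Ho} and Heinrich \cite{He}, and of Koll\'ar's spaces of husks \cite{Ko1,Ko2}. In higher dimension husks remove embedded components from the fibers, but do not make them Cohen-Macaulay.

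This article solves the problem in every relative dimension. By a \emph{modification} of an integral scheme $S$ we mean a projective birational morphism $S'\to S$ with $S'$ integral.

\begin{thm}\label{main}
Let $S$ be an integral scheme, separated and of finite type over a Noetherian ring of finite dimension. Let $f\colon X\to S$ be a flat quasi-projective morphism whose nonempty fibers have pure dimension $n\geq1$. Then there is a modification $S'\to S$ such that $X\times_SS'\to S'$ has a simultaneous Macaulayfication
\[
\pi\colon Y\longrightarrow X\times_SS',
\]
and all fibers of $\pi$ have dimension at most $n-1$.

If $S$ is of finite type over an infinite field and the generic fiber of $f$ is smooth, then the generic fiber of $Y\to S'$ can be taken to be smooth.
\end{thm}

The function field of the base is not extended, and the fibers need not be reduced. Section~\ref{sec:cones} shows that the theorem is sharp in three respects: the modification of the base cannot be omitted, the bound $n-1$ cannot be lowered, and the generic fiber cannot always be kept, even when it is smooth.

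\begin{cor}\label{cor}
{\rm(1)} Let $H$ be an integral closed subscheme of a Hilbert scheme of $\bP^N$ over a field, whose generic point parametrizes an equidimensional scheme. Then the universal family has a simultaneous Macaulayfication over a projective variety $H'$ which is a modification of $H$.

{\rm(2)} Over an arbitrary valuation ring, every finitely presented flat projective scheme with equidimensional fibers has a simultaneous Macaulayfication.
\end{cor}

The tower of blowing-ups that we use is Kawasaki's \cite{Ka1,Ka2}. The idea of replacing its last step by a finite morphism is due to Brodmann and appears in \cite[\S\S3, 5]{Ka1}. Blowing-ups of parameter ideals followed by an $S_2$-ification are also used in \cite{MB}, and for a base of dimension one our theorem may overlap with that work. To handle an arbitrary base we replace the calculus of d-sequences by a calculation with matrices, Proposition~\ref{key}, which needs no hypothesis on the coefficient ring. When $S$ is the spectrum of a field, this gives a short proof of Kawasaki's theorem for equidimensional quasi-projective schemes. Our result does not bear on desingularization in positive characteristic, the problem from which the subject arose.

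Rings and schemes are Noetherian, except in Corollary~\ref{cor}(2). The henselization of a local ring $\cO$ is written $\cO^h$. A \emph{summand} is a direct summand, and a \emph{matrix} over a ring is a homomorphism between finite free modules. We use the standard facts on flat and quasi-finite morphisms from \cite{EGA} without comment.

\section{Preliminaries}

This section collects three tools: flattening, annihilators of extensions, and a relative form of the ideal transform.

\begin{lem}[Raynaud and Gruson {\cite[I, 5.2.2]{RG}}]\label{flat}
Let $S$ be integral, $X\to S$ projective, and $\mathcal F$ a coherent sheaf on $X$. There is a modification $S'\to S$ such that the pullback of $\mathcal F$ to $X\times_SS'$, modulo its $\cO_{S'}$-torsion, is flat over $S'$.
\end{lem}

\begin{dfn}
Let $M$ be a finite module over a ring $A$. An element $a\in A$ is \emph{stably zero} on $M$ if $a\cdot\mathrm{id}_M$ factors through a finite free $A$-module. Equivalently, $a\Ext^1_A(M,L)=0$ for every finite $A$-module $L$.
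\end{dfn}

This property passes to summands. The next splitting is well known in the theory of Cohen-Macaulay modules; compare \cite{HP}.

\begin{lem}\label{split}
Assume that $a$ is $M$-regular and stably zero on $M$. If $\rho\colon F\to M$ is a surjection from a finite free module, then $M$ is a summand of $\Ker(F\to M/aM)$.
\end{lem}

\begin{proof}
There is a map $\sigma\colon M\to F$ with $\rho\sigma=a$. It takes values in $\rho^{-1}(aM)$, and $a^{-1}\rho$ is a retraction.
\end{proof}

We need elements which are stably zero with respect to every Noether normalization at once.

\begin{dfn}
Let $E\to S$ be flat and of finite type, and let $m\geq0$. A section $x$ of an invertible sheaf on $E$ is \emph{$m$-deep} if every point of $E$ has an affine neighborhood $\Spec B$, lying over an affine open set $\Spec R$ of $S$, with the following properties. The invertible sheaf is trivial on it, $B$ is a quotient of a ring $P=R[t_1,\dots,t_N]_h$ with $N\geq m$, and $x\cdot\mathrm{id}_B$ factors in the derived category of $P$ through a complex of finite free modules in homological degrees $0,\dots,N-m$.
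\end{dfn}

Since $B$ is flat over $R$, this condition is preserved by base change. Let $\Sigma_m(E/S)$ be the set of points of $E$ at which the fiber is not Cohen-Macaulay of dimension $m$. It is closed, and its formation commutes with base change.

\begin{lem}\label{deep}
There is a coherent ideal $\mathfrak a\subseteq\cO_E$ with zero set $\Sigma_m(E/S)$ such that, after any base change $E'\to S'$, every section whose local equations lie in $\mathfrak a\cO_{E'}$ is $m$-deep.
\end{lem}

\begin{proof}
Cover $E$ by finitely many sets $\Spec B$ with presentations as above, and put $c=N-m$. Let $G$ be the part in degrees $0,\dots,c$ of a resolution of $B$ by finite free $P$-modules. The cone of $G\to B$ is $W[c+1]$ for a finite module $W$. Hence $x\cdot\mathrm{id}_B$ factors through $G$ as soon as $x$ kills $\Ext_P^{c+1}(B,W)$.

At a point outside $\Sigma_m(E/S)$, the module $B$ is $R$-flat and its fiber is Cohen-Macaulay of codimension $c$ in a regular ring. So $B$ has projective dimension $c$ over $P$ there. The above Ext module is therefore supported in $\Sigma_m(E/S)$, and we take for $\mathfrak a$ a high power of the ideal of this set. The factorizations survive base change and localization, and the elements admitting one form an ideal.
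\end{proof}

\begin{lem}\label{transfer}
Let $x$ be $m$-deep, and let $g$ be a quasi-finite $S$-morphism from a neighborhood of $y\in E$ to $\bA^m_S$. Put $A=\cO^h_{\bA^m_S,g(y)}$ and $M=\cO^h_{E,y}$, a finite $A$-module. Then multiplication by $x$ on $M$ kills $\Ext^1_A(M,L)$ for every finite $A$-module $L$.
\end{lem}

\begin{proof}
After localizing, we may assume that $g$ is defined on $\Spec B$. Lift its components to $g_1,\dots,g_m\in P$. View $P$ as the quotient of $P[\tau_1,\dots,\tau_m]$ by the regular sequence $\tau_i-g_i$. Tensoring with the Koszul complex of this sequence, we see that over $P[\tau]$ the map $x\cdot\mathrm{id}_B$ factors through a free complex in degrees $0,\dots,N$.

Now make the flat base change $R[\tau]\to A$. It turns $P[\tau]$ into $A[t]_h$, and $M$ is a direct factor of $B\otimes_{R[\tau]}A$. Since $h$ is invertible on $M$, it follows that $x$ kills
\[
\Ext^{N+1}_{A[t]_h}(M,L[t]_h)=\Ext^{N+1}_{A[t]}(M,L[t]).
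\]
The last module is isomorphic to $\Ext^1_A(M,L)$, functorially in $M$. Indeed, $M$ is resolved by the Koszul complex of the operators $t_i\otimes1-1\otimes t_i$ on $M\otimes_AA[t]$. The corresponding Koszul cohomology of $\Ext^j_A(M,L)[t]$ is $\Ext^j_A(M,L)$ in degree $N$ and is zero elsewhere.
\end{proof}

\begin{dfn}
Let $R$ be a domain with fraction field $K$, let $A$ be an $R$-algebra, and fix $w\in A$. The \emph{hull} $M^\sharp$ of an $A$-module $M$ is the intersection of the images of $M[1/w]$ and $M\otimes_RK$ in $M[1/w]\otimes_RK$.
\end{dfn}

The hull is an additive functor. It sends algebras to algebras and commutes with flat extension of $A$. It does not change if $R$ is replaced by a ring between $R$ and $K$ over which $A$ is an algebra.

\begin{lem}\label{hull}
{\rm(1)} For any $A$-algebra $A'$, we have $(M\otimes_AA')^\sharp=(M^\sharp\otimes_AA')^\sharp$.

{\rm(2)} If $w$ is $M$-regular and both $M$ and $M/wM$ are $R$-torsion-free, then $M^\sharp=M$.

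{\rm(3)} Assume that $A$ satisfies the hypothesis of {\rm(2)}. If $F$ is free and $wF\subseteq W\subseteq F$, then $W^\sharp=\Ker\bigl(F\to(F/W)\otimes_RK\bigr)$.
\end{lem}

\begin{proof}
(1): Put $V=M[1/w]\otimes K$. Then $M^\sharp[1/w]$ is the image of $M[1/w]$ in $V$, and $M^\sharp\otimes K$ is the image of $M\otimes K$. So both sides are the intersection of the same two submodules of $V\otimes_AA'$.

(2): If $a/w^k=b/t$ with $0\neq t\in R$, then $ta\in w^kM$. As $M/w^kM$ is torsion-free, $a\in w^kM$.

(3): We have $W[1/w]=F[1/w]$, so (2) gives $W^\sharp=F\cap(W\otimes K)$.
\end{proof}

\section{A module obtained from a matrix}

Here we single out a class of modules which is preserved by one step of the tower of blowing-ups. Let $A$ be a $C$-algebra, $e\in A$ a regular element, and $\varphi\colon G\to F$ a matrix over $C$. Writing $F_A=F\otimes_CA$, we put
\[
\Omega_A(e,\varphi)=eF_A+\varphi(G_A)\subseteq F_A.
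\]
It is a first syzygy over $A$ of $\Coker\varphi\otimes_CA/eA$.

\begin{dfn}
Let $A$ be flat over the polynomial ring $C[e]$. An $A$-module is \emph{$(e,C)$-standard} if it is a summand of $\Omega_A(e,\varphi)$ for some matrix $\varphi$ over $C$.
\end{dfn}

Finite free modules are standard, as one sees from $\varphi=0$. So are finite direct sums of standard modules. In the rest of this section $A$ is flat over $C[e]$, and $\bar A=A/eA$.

\begin{lem}\label{std}
{\rm(1)} If $M$ is $(e,C)$-standard, then $e$ is regular and stably zero on $M$, and $M/eM$ is a summand of $L\otimes_C\bar A$ for a finite $C$-module $L$.

{\rm(2)} Let $M$ be a finite $A$-module on which $e$ is regular and stably zero. If $M/eM$ is a summand of $\Coker\varphi\otimes_C\bar A$, then $M$ is a summand of the direct sum of $\Omega_A(e,\varphi)$ and a finite free module.
\end{lem}

\begin{proof}
(1): We may assume $M=\Omega_A(e,\varphi)$. Multiplication by $e$ factors as $M\subseteq F_A\to eF_A\subseteq M$. For the last assertion we may assume $A=C[e]$, by flatness. Then $M=\Img\varphi\oplus eF[e]$ as a $C$-module, and $M/eM\cong\Img\varphi\oplus\Coker\varphi$.

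(2): By Lemma~\ref{split}, $M$ is a summand of a first syzygy of $M/eM$ over $A$. Now use Schanuel's lemma.
\end{proof}

\begin{prop}\label{key}
Let $x\in C$ be regular, and let $D\subseteq C$ be a subring which maps isomorphically onto $C/xC$. Let $M$ be an $(e,C)$-standard $A$-module such that $x$ is stably zero on the $\bar A$-module $M/eM$.

Let $A'$ be an $A$-algebra in which $e$ and $x$ are regular, and assume that $(e,x)A'$ is generated by $e'\in\{e,x\}$. Then $M\otimes_AA'$ modulo its $e$-power torsion is a summand of $\Omega_{A'}(e',\psi)$ for some matrix $\psi$ over $D$.
\end{prop}

\begin{proof}
By Lemma~\ref{std}(1), $N=M/eM$ is a summand of $L\otimes_C\bar A$ for a finite $C$-module $L$. Let $(F_\bullet,\partial)$ be a resolution of $L$ by finite free $C$-modules, and let $P_\bullet$ be the mapping cone of $x\colon F_\bullet\to F_\bullet$. Put $Q=\Coker(P_2\to P_1)$, that is, the cokernel of
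\[
F_2\oplus F_1\longrightarrow F_1\oplus F_0,\qquad
(a,b)\longmapsto(\partial a+xb,\,-\partial b).
\]
With $L_1=\Img(F_1\to F_0)$, there is an exact sequence
\begin{equation}\label{ext}
0\longrightarrow L_1\longrightarrow Q\longrightarrow L\longrightarrow0,
\end{equation}
whose class is $x$ times that of $0\to L_1\to F_0\to L\to0$. Tensor \eqref{ext} with the flat $C$-algebra $\bar A$, and pull it back along $N\to L\otimes\bar A$. The resulting extension splits, because $x$ is stably zero on $N$. So the split injection $N\to L\otimes\bar A$ lifts to $Q\otimes\bar A$, and $N$ is a summand of $Q\otimes\bar A$.

Next we replace $Q$ by a module defined by matrices over $D$. Regard $K_\bullet=F_\bullet/xF_\bullet$ as a complex of free $D$-modules, with differentials $d_i$. Let $P'_\bullet$ be the cone of multiplication by $x$ on $C\otimes_DK_\bullet$. Both $P_\bullet$ and $P'_\bullet$ are free resolutions of the complex of $C$-modules $K_\bullet$, so they are homotopy equivalent. Choose chain maps $\alpha\colon P_\bullet\to P'_\bullet$ and $\beta\colon P'_\bullet\to P_\bullet$ with $1-\beta\alpha$ null-homotopic. The map induced by $1-\beta\alpha$ on $Q$ factors through $P_0$. Hence $Q$ is a summand of $\Coker\delta\oplus P_0$, where
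\[
\delta=\begin{pmatrix}d_2&x\\0&-d_1\end{pmatrix}\colon P'_2\longrightarrow P'_1 .
\]
By Lemma~\ref{std}(2), $M$ is a summand of the sum of $\Omega_A(e,\delta)$ and a free module.

The quotient of $\Omega_A(e,\delta)\otimes A'$ by its $e$-power torsion is $W=\Omega_{A'}(e,\delta)$. It therefore suffices to prove
\begin{equation}\label{sum}
W\cong\Omega_{A'}(e',d_2)\oplus\Omega_{A'}(e',d_1).
\end{equation}
From now on write $K_i$ for $K_i\otimes_DA'$. The module $W\subseteq K_1\oplus K_0$ is generated by the elements
\[
(eb,0),\quad(0,ec),\quad(d_2a,0),\quad(xb,-d_1b)
\qquad(a\in K_2,\ b\in K_1,\ c\in K_0).
\]
If $e'=e$, then $xb\in eK_1$. The last generator may be replaced by $(0,d_1b)$, and \eqref{sum} follows.

If $e'=x$, write $e=ux$. The element $u$ is regular. Apply the automorphism $(b,c)\mapsto(b,\,c+x^{-1}d_1b)$ of $(K_1\oplus K_0)[1/x]$. Since $d_1d_2=0$, the generators become
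\[
(uxb,ud_1b),\quad(0,uxc),\quad(d_2a,0),\quad(xb,0).
\]
They generate $\Omega_{A'}(x,d_2)\oplus u\,\Omega_{A'}(x,d_1)$, which proves \eqref{sum}.
\end{proof}

Standard modules are also preserved by taking hulls.

\begin{lem}\label{stdhull}
Let $C$ be an algebra over a domain $R$. Let $w\in eA$ be a regular element such that $A$ and $A/wA$ are $R$-torsion-free. If $M$ is $(e,C)$-standard, then so is $M^\sharp$, and $eM^\sharp\subseteq M\subseteq M^\sharp$.
\end{lem}

\begin{proof}
We may assume $M=\Omega_A(e,\varphi)$ with $\varphi\colon G\to F$. Choose a matrix $\varphi'\colon G'\to F$ over $C$ whose image is the kernel of $F\to\Coker\varphi\otimes_RK$. Since $\bar A$ is flat over $C$, Lemma~\ref{hull}(3) gives $M^\sharp=\Omega_A(e,\varphi')$. The inclusions follow from $eF_A\subseteq M\subseteq M^\sharp\subseteq F_A$.
\end{proof}

\section{Blowing-ups along a relative system of parameters}\label{sec:tower}

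Throughout this section $S$ is an integral scheme with function field $K$, and $X\to S$ is flat and projective with fibers of dimension at most $n$. Let $x_1,\dots,x_i$ be sections of invertible sheaves on $X$, where $i\leq n$. We denote their local equations by the same letters.

For $1\leq j\leq i$ let $\cI_j=(x_1,\dots,x_j)\subseteq\cO_X$, and let $Z_j$ be the closed subscheme it defines. Let $X_j$ be the blowing-up of $X$ with center $\cI_1\cI_2\cdots\cI_j$. All hulls are taken with $w=x_1$. We put
\[
\cA_j=\cO_{X_j}^\sharp=\cO_{X_j}[1/x_1]\cap(\cO_{X_j}\otimes K),
\qquad Y_j=\Spec_{X_j}\cA_j.
\]
The ideal $\cI_j\cO_{Y_j}$ is locally generated by a divisor of the regular element $x_1$. It defines a Cartier divisor $E_j$ on $Y_j$. We also put $X_0=Y_0=E_0=Z_0=X$ and $\cA_0=\cO_X$. Note that $Y_j$ and $Y_{j-1}$ coincide over $X\setminus Z_j$. Finally, let $m_0=n$ and $m_j=n-1$ for $j\geq1$.

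\begin{dfn}
The sequence $x_1,\dots,x_i$ is \emph{admissible} if the following conditions hold for $1\leq j\leq i$.
\begin{enumerate}
\item[(a$_j$)] The fibers of $Z_j\to S$ have dimension at most $n-j$, and the pullback of $x_j$ to $E_{j-1}$ is $m_{j-1}$-deep.
\item[(b$_j$)] The sheaf $\cA_j$ is coherent, $Y_j$ is flat over $S$, and $x_1$ is regular on every fiber of $Y_j\to S$.
\end{enumerate}
\end{dfn}

Condition (b$_j$) implies that $E_j$ is flat over $S$, so (a$_{j+1}$) makes sense.

\begin{lem}\label{bc}
Let $S'\to S$ be a modification. If {\rm(b$_j$)} holds, then the scheme $Y_j$ formed over $S'$ is $Y_j\times_SS'$. In particular, admissible sequences remain admissible over $S'$.
\end{lem}

\begin{proof}
By Lemma~\ref{hull}(1), the new algebra $\cA_j$ is the hull of the structure sheaf of $Y_j\times_SS'$. On this scheme $x_1$ is regular, and both the scheme and the divisor of $x_1$ are flat over $S'$. So Lemma~\ref{hull}(2) applies.
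\end{proof}

We now describe $Y_j$ locally. Let $z\in Z_i$, and assume that the fibers of $Z_i$ have dimension at most $n-i$. By Noether normalization on the fiber through $z$, there are functions $x_{i+1},\dots,x_n$ near $z$ such that
\[
g=(x_1,\dots,x_n)\colon U\longrightarrow\bA^n_S
\]
is quasi-finite on a neighborhood $U$ of $z$. We use the letters $x_1,\dots,x_n$ also for the coordinates of $\bA^n_S$. Put $q=g(z)$.

For $0\leq j\leq i$, let $C_j$ be the henselized local ring of $\bA^{n-j}_S$, with coordinates $x_{j+1},\dots,x_n$, at the projection of $q$. Then
\[
C_j\subseteq C_{j-1}\quad\text{and}\quad C_j\cong C_{j-1}/x_jC_{j-1}
\qquad(1\leq j\leq i).
\]
The ring $M_0=\cO^h_{X,z}$ is a finite $C_0$-module.

Let $T_j$ be the blowing-up of $\bA^n_S$ with center $\prod_{l\leq j}(x_1,\dots,x_l)$. It is covered by affine spaces over $S$ with coordinates
\[
e,\ u_1,\dots,u_{j-1},\ x_{j+1},\dots,x_n,
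\]
where $e$ generates $(x_1,\dots,x_j)$ and $x_1$ is a monomial divisible by $e$. Indeed, $T_1=\bA^n_S$ with $e=x_1$, and $T_{j+1}$ is obtained by blowing up $(e,x_{j+1})$ in each chart of $T_j$.

For a point $p\in T_j$ above $q$, we put
\[
A_p=\cO^h_{T_j,p},\qquad M_p=(M_0\otimes_{C_0}A_p)^\sharp .
\]
The ring $A_p$ is flat over $C_j[e]$, and $A_p$ and $A_p/x_1A_p$ are flat over $S$.

Over $U$, the scheme $X_j$ is obtained from $U\times_{\bA^n_S}T_j$ by dividing out the $x_1$-power torsion. Moreover, $\Spec(M_0\otimes A_p)$ is the open and closed part of $U\times_{\bA^n_S}\Spec A_p$ that is finite over $A_p$ and whose closed points lie above $z$. So $M_p$ is the pullback of $\cA_j$ to this scheme. When $\cA_j$ is coherent, $M_p$ is the product of the henselized local rings of $Y_j$ at the points lying above both $z$ and $p$.

\begin{thm}\label{local}
Let $i\geq1$. Assume that $x_1,\dots,x_{i-1}$ is admissible and that {\rm(a$_i$)} holds. Then, for all $z$ and $g$ as above, all $1\leq j\leq i$ and all $p\in T_j$ above $q$, the $A_p$-module $M_p$ is $(e,C_j)$-standard. Furthermore, $\cA_i$ is coherent.
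\end{thm}

\begin{proof}
We argue by induction on $j$. Let $j=1$, so that $p=q$, $A_p=C_0$ and $e=x_1$. By (a$_1$) and Lemma~\ref{transfer}, $x_1$ is stably zero on $M_0$. Let $M'$ be $M_0$ modulo its $x_1$-power torsion. Every map from $M_0$ to a free module factors through $M'$, so $x_1$ is stably zero on $M'$ too. Since $C_0/x_1C_0=C_1$, Lemma~\ref{std}(2) shows that $M'$ is $(x_1,C_1)$-standard. So is $M_p=(M')^\sharp$, by Lemma~\ref{stdhull}.

Let $j>1$. Denote by $r$ the image of $p$ in $T_{j-1}$, and by $e_r$ the coordinate $e$ at $r$. The module $M_r$ is $(e_r,C_{j-1})$-standard by induction. The ring $M_r/e_rM_r$ is a product of henselized local rings of $E_{j-1}$, and $E_{j-1}$ is locally quasi-finite over the affine space $\{e_r=0\}$. Hence (a$_j$) and Lemma~\ref{transfer} show that $x_j$ is stably zero on $M_r/e_rM_r$ over $A_r/e_rA_r$.

We apply Proposition~\ref{key} with
\[
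C=C_{j-1},\quad D=C_j,\quad x=x_j,\quad A=A_r,\quad A'=A_p.
\]
It says that the quotient $M'$ of $M_r\otimes A_p$ by its $e_r$-power torsion is $(e,C_j)$-standard. Lemma~\ref{hull}(1) gives $M_p=(M')^\sharp$, and this is standard by Lemma~\ref{stdhull}.

For the last assertion, let $\cA'$ be the coherent $\cO_{X_i}$-submodule of $\cA_i$ generated by $\cA_{i-1}$. Its pullback at $p\in T_i$ is the above module $M'$, because $M'$ has no $x_1$-torsion. By Lemma~\ref{stdhull}, we have $eM_p\subseteq M'$. Thus $\cI_i\cA_i\subseteq\cA'$ at every point above $Z_i$, while $\cA_i=\cA'$ elsewhere. As $\cI_i\cO_{X_i}$ is invertible, $\cA_i$ is coherent.
\end{proof}

\begin{prop}\label{flatten}
Under the hypotheses of Theorem~\ref{local}, the sequence $x_1,\dots,x_i$ becomes admissible after a modification of $S$.
\end{prop}

\begin{proof}
The scheme $E_i$ is projective over $S$, because $\cA_i$ is coherent. Choose $S'\to S$ by applying Lemma~\ref{flat} to $\cO_{E_i}$. The hypotheses persist over $S'$ by Lemma~\ref{bc}, so the new algebra $\cA_i$ is coherent. We check the rest of (b$_i$), using the base changes of the morphisms $g$. Away from $Z_i$ there is nothing to prove.

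Let $p\in T_i$ be as above, and let $A'$ be the henselized local ring of $T_i\times_SS'$ at a point above $p$. Put $N=M_p/eM_p$. By Lemmas~\ref{std}(1) and~\ref{split}, $M_p$ is a summand of the kernel $W$ of a surjection $F\to N$ with $F$ finite free. By Lemma~\ref{hull}(3),
\[
(W\otimes A')^\sharp=\Ker(F\otimes A'\longrightarrow N'),
\]
where $N'$ is $N\otimes A'$ modulo its $\cO_{S'}$-torsion. The module $N'$ is flat over $S'$ by our choice. Therefore the kernel is flat over $S'$, and its fibers embed in those of $F\otimes A'$. The monomial $x_1$ is regular on the latter fibers.

Both properties pass to the summand $(M_p\otimes A')^\sharp$. By Lemma~\ref{hull}(1), each henselized local ring of the new $Y_i$ above $Z_i$ is a direct factor of such a module. This proves (b$_i$).
\end{proof}

For an admissible sequence $x_1,\dots,x_i$, let $\Sigma_i\subseteq Z_i$ be the image of $\Sigma_{m_i}(E_i/S)$. It is closed, and its formation commutes with modifications of $S$. The next parameter will have to vanish on it.

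\begin{prop}\label{small}
If $x_1,\dots,x_i$ is admissible, then the fibers of $\Sigma_i\to S$ have dimension less than $n-i$. In particular, $\Sigma_n$ is empty.
\end{prop}

\begin{proof}
For $i=0$, a fiber of $X$ is Cohen-Macaulay of dimension $n$ at the generic points of its $n$-dimensional components.

Let $i\geq1$. Let $z$ be a point of the fiber of $Z_i$ over $s\in S$ whose closure in that fiber has dimension $n-i$. Since $g$ is quasi-finite, $q$ projects to the generic point of $\bA^{n-i}_{k(s)}$. So $C_i\otimes k(s)$ is a field.

By Theorem~\ref{local} and Lemma~\ref{std}(1), $M_p/eM_p$ is a summand of $L\otimes_{C_i}A_p/eA_p$ for a finite $C_i$-module $L$. Its fiber over $s$ is therefore free over $(A_p/eA_p)\otimes k(s)$. Thus, at every point above $z$, the fiber of $E_i$ is flat and quasi-finite over $\bA^{n-1}_{k(s)}$. It is then Cohen-Macaulay of dimension $n-1$ there, and $z\notin\Sigma_i$.
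\end{proof}

\section{Cones over abelian varieties}\label{sec:cones}

Before completing the construction, we show that Theorem~\ref{main} cannot be improved in the three respects mentioned in the introduction.

Let $k$ be an algebraically closed field of characteristic $0$. Let $A$ be an abelian variety of dimension $g\geq2$ over $k$, with a projectively normal embedding given by $L$. Let $X=\Spec\bigoplus_{l\geq0}H^0(A,L^l)$, with vertex $v$, and put $U=X\setminus\{v\}$. Then $X$ is normal of dimension $g+1$, $U$ is smooth, and
\[
H^i(U,\cO_U)=\bigoplus_{l\in\mathbb Z}H^i(A,L^l).
\]
Since $H^1(U,\cO_U)\neq0$, the scheme $X$ is not Cohen-Macaulay. If $\pi\colon Y\to X$ is a simultaneous Macaulayfication of a flat morphism from $X$ to a smooth variety, then $Y$ is Cohen-Macaulay and birational to $X$, hence integral.

\begin{prop}
Let $g=2$, and let $f\colon X\to\bA^2_k$ be given by two general linear forms. Then $f$ is flat with fibers of pure dimension $1$, and it has no simultaneous Macaulayfication.
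\end{prop}

\begin{proof}
The two forms generate an ideal of height $2$ in a normal graded ring. So they form a regular sequence, and $f$ is flat. A simultaneous Macaulayfication $\pi$ contracts no component of a fiber. As the fibers are curves, $\pi$ is finite. It is then an isomorphism because $X$ is normal. But $X$ is not Cohen-Macaulay.
\end{proof}

\begin{prop}
Let $g=n\geq2$, and let $f\colon X\to\bA^1_k$ be a nonzero linear form, so that $f$ is flat with smooth generic fiber of dimension $n$. Let $\pi\colon Y\to X$ be a simultaneous Macaulayfication of $f$.
\begin{enumerate}
\item The fiber $\pi^{-1}(v)$ has dimension at least $n-1$.
\item If $A$ has Picard number $1$, then $\pi$ is not an isomorphism on the generic fibers.
\end{enumerate}
\end{prop}

\begin{proof}
(1): We localize $X$ at $v$, which does not change $H^i(U,\cO_U)$ for $i>0$. Put $F=\pi^{-1}(v)$, and suppose that $\dim F\leq n-2$. Then $F$ has codimension at least $3$ in the Cohen-Macaulay scheme $Y$. So $H^2_F(Y,\cO_Y)=0$, and $H^1(Y,\cO_Y)\to H^1(Y\setminus F,\cO_Y)$ is onto.

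Let $\alpha_1,\dots,\alpha_n$ be a basis of $H^1(A,\cO_A)$. Their pullbacks to $Y\setminus F$ extend to $Y$. By the theorem on formal functions, $H^n(Y,\cO_Y)=0$. So the nonzero class $\alpha_1\cup\dots\cup\alpha_n\in H^n(U,\cO_U)$ vanishes on $Y\setminus F$. This is impossible: $U$ is regular of characteristic $0$, so pullback to a desingularization of $Y\setminus F$ is an isomorphism on the cohomology of $\cO$.

(2): Suppose the contrary. By Zariski's main theorem, $\pi$ is a local isomorphism at every point of codimension $1$ of $Y$. Hence $Y$ is normal and $F$ has codimension at least $2$. As $U$ is smooth, $\pi$ is an isomorphism over $U$.

Let $H$ be ample on $Y$. We have $\Pic U=\Pic A/\mathbb ZL$. So, after replacing $H$ by a power, we may assume that $H|_U$ comes from some $P\in\Pic^0A$. The algebra
\[
\bigoplus_{m\geq0}H^0(Y,H^m)=\bigoplus_{m\geq0,\ l\in\mathbb Z}H^0(A,P^m\otimes L^l)
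\]
is finitely generated. If $P$ is not torsion, its part with $l\leq0$ is $k$, and its part with $l=1$ has infinite dimension. This contradicts finite generation. If $P$ is torsion, a power of $H$ is trivial. Then $\pi$ is finite and $Y=X$, which is again a contradiction.
\end{proof}

\section{The proof of Theorem~\ref{main}}

It remains to choose the parameters globally. Over an affine base, hypersurfaces of the kind we need were constructed by Gabber, Liu and Lorenzini \cite{GLL}. Since we may modify the base, a short argument is available.

\begin{lem}\label{choice}
Let $S$ be an integral scheme of finite dimension with an ample invertible sheaf, and let $X\subseteq\bP^N_S$ be closed. Let $Z\subseteq X$ be a closed subscheme with fibers of dimension at most $m$, where $m\geq1$. Let $\cJ\subseteq\cO_X$ be a coherent ideal whose zero set $\Sigma$ has fibers of dimension less than $m$.

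After a modification of $S$, there is a section $x$ of an invertible sheaf on $X$, with local equations in $\cJ$, such that the fibers of $Z\cap\{x=0\}$ have dimension less than $m$.

Suppose moreover that $S$ is of finite type over an infinite field $k$. Let $V$ be an open set of the generic fiber of $Z$ which is smooth of pure dimension $m$ and disjoint from $\Sigma$. Then we can arrange that $V\cap\{x=0\}$ is smooth of pure dimension $m-1$, or empty.
\end{lem}

\begin{proof}
Put $c=\max(1,\dim S)$. Choose an invertible sheaf $H$ on $X$ and finitely many sections generating $\cJ\otimes H$. Let $\sigma_0,\dots,\sigma_r$ be their products with all monomials of degree $c$ on $\bP^N$. Let $\Delta\subseteq\bP^r_S$ be the set of points $\lambda$ such that $\sum\lambda_l\sigma_l$ vanishes on an $m$-dimensional component of the corresponding geometric fiber of $Z$. It is closed, by the semicontinuity of fiber dimension.

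On such a component, with its reduced structure, some generator of $\cJ\otimes H$ is nonzero. The monomials of degree $c$ span a space of dimension at least $c+1$ there. Thus each geometric fiber of $\Delta$ is a finite union of linear spaces of codimension at least $c+1$. Consequently $\dim\Delta<r$.

In the case of an infinite field, a general $\lambda\in\bP^r(k)$ lies outside the image of $\Delta$ in $\bP^r_k$. We take $x=\sum\lambda_l\sigma_l$. The $\sigma_l$ define an immersion of $V$, and $\bP^r(k)$ is dense in the projective space over the function field of $S$. So Bertini's theorem gives the last assertion.

In general, choose $r$ sections of powers of an ample sheaf on $\bP^r_S$ one after another. By prime avoidance, each can be taken nonzero at the generic points of the locus cut out in $\Delta$ by the preceding ones. Their common zero set misses $\Delta$, because $\dim\Delta<r$. It meets the generic fiber of $\bP^r_S\to S$, because $r$ forms on $\bP^r$ have a common zero. Let $\Gamma$ be the closure of a closed point of its generic fiber.

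By Lemma~\ref{flat}, after a modification of $S$ we may assume that $\Gamma$ is finite and flat over $S$. It is still disjoint from $\Delta$. The universal section $\sum\lambda_l\sigma_l$ restricts to a section of an invertible sheaf on $X\times_S\Gamma$. The zero set of its norm to $X$ is the image of its own zero set. This image contains $\Sigma$ and meets each fiber of $Z$ in dimension less than $m$. A high power of the norm is the required section $x$.
\end{proof}

\begin{thm}\label{proj}
Let $S$ be an integral scheme of finite dimension with an ample invertible sheaf. Let $X\subseteq\bP^N_S$ be closed and flat over $S$, with fibers of dimension at most $n$, where $n\geq1$. After a modification of $S$, there are a projective morphism $\pi\colon Y\to X$ and a closed set $Z\subseteq X$ such that:
\begin{enumerate}
\item $Y$ is flat over $S$, with Cohen-Macaulay fibers of pure dimension $n$;
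\item the fibers of $Z\to S$ have dimension less than $n$, $\pi$ is an isomorphism over $X\setminus Z$, and $\pi^{-1}(X\setminus Z)$ is dense in every fiber of $Y\to S$;
\item the fibers of $\pi$ have dimension at most $n-1$.
\end{enumerate}
If $S$ is of finite type over an infinite field, and $V$ is a smooth open set of pure dimension $n$ in the generic fiber of $X$, then $\pi^{-1}(V)$ can be taken to be smooth.
\end{thm}

\begin{proof}
We use the notation of Section~\ref{sec:tower} and construct an admissible sequence $x_1,\dots,x_n$. The hypotheses on $S$ are preserved by modifications, and so is admissibility, by Lemma~\ref{bc}.

Suppose that $x_1,\dots,x_i$ is admissible, where $0\leq i<n$. Let $\mathfrak a$ be the ideal which Lemma~\ref{deep} attaches to $E_i$ and $m_i$. Let $\cJ$ be a power of the ideal of $\Sigma_i$ in $X$ such that $\cJ\cO_{E_i}\subseteq\mathfrak a$. By Proposition~\ref{small}, Lemma~\ref{choice} applies to $Z_i$ and $\cJ$ with $m=n-i$. After a modification of $S$, it gives a section $x_{i+1}$ which satisfies (a$_{i+1}$) and vanishes on $\Sigma_i$. After a further modification, $x_1,\dots,x_{i+1}$ is admissible by Proposition~\ref{flatten}.

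Put $Y=Y_n$ and $Z=Z_1$. Then $Y$ is finite over the blowing-up $X_n$, and $\pi$ is an isomorphism outside $Z$. Conditions (a$_1$) and (b$_n$) give (2) and the flatness of $Y$.

The scheme $X_1$ is closed in $X$. For $j>1$, the scheme $X_j$ is the blowing-up of $X_{j-1}$ along an ideal with two local generators. So the fibers of $X_j\to X_{j-1}$ have dimension at most $1$, and (3) follows.

Let $y\in Y$, and let $j$ be the largest index such that $z=\pi(y)$ lies in $Z_j$. Over a neighborhood of $z$ we have $Y=Y_j$, and $y$ lies on $E_j$. Moreover $z\notin\Sigma_j$: for $j<n$ this holds because $\Sigma_j\subseteq Z_{j+1}$, and $\Sigma_n$ is empty. So the fiber of $E_j$ is Cohen-Macaulay of dimension $m_j$ at $y$. If $j=0$, this is the fiber of $Y$. If $j\geq1$, it is a Cartier divisor in the fiber of $Y$, by (b$_j$). In both cases (1) holds at $y$.

For the last assertion, we arrange inductively that $V\cap Z_j$ is smooth of pure dimension $n-j$, or empty. Suppose that this holds for $j$. Then, locally along $V\cap Z_j$, the map $(x_1,\dots,x_j)$ from $V$ to $\bA^j_K$ is smooth. On the generic fiber the hull changes nothing, so $Y_j=X_j$ there. Hence, near $V\cap Z_j$, the schemes $Y_j$ and $E_j$ are pulled back by a smooth map from a smooth tower over $\bA^j_K$ and, for $j\geq1$, from its smooth divisor $\{e=0\}$. They are therefore smooth, and $V\cap\Sigma_j=\emptyset$. If $j<n$, the second part of Lemma~\ref{choice} now applies to $V\cap Z_j$ and continues the induction. Since $Y=Y_j$ near $Z_j\setminus Z_{j+1}$ for $j<n$, and $Y=Y_n$, the scheme $\pi^{-1}(V)$ is smooth.
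\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Chow's lemma we may assume that $S$ has an ample invertible sheaf. Embed $X$ in some $\bP^N_S$, and let $\bar X$ be its schematic closure. By Lemma~\ref{flat}, after a modification of $S$ and division by the torsion, $\bar X$ is flat. Since $X$ was flat, it remains an open subscheme of $\bar X$. The generic fiber of $\bar X$ has dimension at most $n$. The Hilbert polynomial is constant, so the same holds for every fiber.

Apply Theorem~\ref{proj} to $\bar X$, taking for $V$ the generic fiber of $X$ in the smooth case, and restrict $\pi$ to $X$. The fibers of $X$ have pure dimension $n$, so $X\setminus Z$ is dense in each of them. Thus $\pi$ is a simultaneous Macaulayfication with the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If the fibers have dimension $0$, the identity is a simultaneous Macaulayfication. So let their dimension be $n\geq1$.

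(1): The universal family is flat over the variety $H$, and its generic fiber has pure dimension $n$. Hence every fiber has pure dimension $n$, and Theorem~\ref{main} applies.

(2): Let $R$ be the valuation ring. The scheme descends to a flat projective scheme over a finitely generated subring $R_0\subseteq R$, and its fibers there have dimension $n$. Apply Theorem~\ref{proj} over $\Spec R_0$. By the valuative criterion, $\Spec R\to\Spec R_0$ lifts to the resulting modification. The base change of $\pi$ to $R$ is a simultaneous Macaulayfication.
\end{proof}

\end{document}
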